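\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Thy}{\mathit{Th}}
\newcommand{\Bel}{\mathit{Bel}}
\newcommand{\SB}{\mathit{SB}}
\newcommand{\Coh}{\mathit{Cohere}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\doo}{\mathit{do}}
\newcommand{\ih}{\hat{\imath}}

\title{Revising Beliefs and Intentions without a Time Bound}
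\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Zee et al.\ (2020) represent the revision of belief-intention databases by pre-orders and selection functions, provided that everything is cut off at a fixed time. We remove this bound, for both single-step and iterated revision. Beliefs, intentions and new information may all be infinite. Existing general theorems for infinite languages assume that minimal models exist and are definable. We derive both properties from one condition on convergent sequences of models. For every input language, this condition corresponds exactly to the Katsuno-Mendelzon postulates together with one postulate on chains of inputs. We also determine exactly when that postulate is redundant. It is redundant for single formulas and for arbitrary sets of formulas, but for no countable language strictly in between. Finally, we characterize the selection functions that come from an order on plans, and those that come from a priority order on intentions.

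\medskip\noindent\emph{Keywords:} Intention, BDI logic, Belief revision, Limit assumption
\end{abstract}

\section{Introduction}

Your household robot Molly has just been unpacked, and you tell it to feed the cat every morning. ``Until when?'' it asks. Its calendar has a last page, so you settle for a year from today. Eleven months later you ask it to book a holiday for the following summer, and it replies that there is no such time.

You exchange it for a model with an endless calendar. The new Molly feeds the cat without questions. Then the corner shop closes for repairs, and you mention that it will not reopen on an even-numbered day. Molly considers day 1, finds day 3 more plausible, finds day 5 more plausible still, and stands motionless in the kitchen for the rest of the week. The engineers are puzzled, since every revision they had tested obeyed the standard postulates.

\subsection{Commitment toward unbounded time}

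Molly is modelled on the robots of \citet{CL90} and \citet{vZ20}. The latter authors formalize the database perspective of \citet{Sh09}. An agent stores temporal beliefs together with intended actions, and keeps the two coherent when new information arrives. Their main theorem says that a revision operator satisfies postulates (R1)--(R6) for beliefs and (P1)--(P5) for intentions iff it is given by total pre-orders on models and selection functions on intentions.

This theorem has two limitations. First, the databases, the inputs and the results must all be bounded by one time point $t$. There are then finitely many relevant models, so the argument of \citet{KM91} applies. Second, a selection function is defined by restating (P1)--(P5), so no order on intentions is obtained.

General results on infinite languages address the first limitation in part \citep{Gr88,Pe04,FRS}. They represent revision by those pre-orders in which every input has a nonempty and definable set of minimal models. These hypotheses say that minimization yields an operator. It remains to describe the pre-orders for which it does. Moreover, a pre-order may meet the hypotheses for one class of inputs and fail for a larger one, as Molly's did.

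\subsection{Results}

We call a pre-order \emph{limit-closed} if, whenever a sequence of models never decreases in plausibility and agrees with a model $T$ up to later and later times, $T$ is at least as plausible as the members of the sequence. An \emph{input language} is a class of consistent sets of formulas that contains the single formulas and is closed under disjunction and consistent conjunction. We prove the following, with no bound on time.

\begin{enumerate}
\item For every input language, the operators given by limit-closed pre-orders and selection functions are exactly those that satisfy (R1)--(R6), (P1)--(P5) and a new postulate (R7). Existence and definability of minimal models are consequences (Theorem~\ref{thm:main}(a)).
\item We give a necessary and sufficient condition on the input language for (R7) to be redundant (Theorem~\ref{thm:red}). For single formulas, and for arbitrary sets of formulas, the original postulates therefore suffice. For every countable language strictly in between, they do not (Corollary~\ref{cor:red}).
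\item One further postulate characterizes the selection functions that minimize a limit-closed order on plans. Two postulates characterize those that follow a well-order of single intentions (Theorem~\ref{thm:main}(b),(c)).
\item The representation extends to iterated revision, again for every input language (Theorem~\ref{thm:iter}).
\end{enumerate}

\subsection{Map of the paper}

Sections~\ref{s:logic} and~\ref{s:int} recall the logic and extend coherence to infinite databases. Section~\ref{s:rev} treats single-step revision and Section~\ref{s:iter} iterated revision. Related and future work follow in Sections~\ref{s:rel} and~\ref{s:fut}. Proofs not given in the text are in the appendices. We use the axiom of choice.

\section{Parameterized-time Action Logic (PAL)}\label{s:logic}

The logic is that of \citet{vZ20}. Since actions are deterministic, we name each state by the sequence of actions that leads to it.

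\subsection{Syntax}

\begin{definition}[Language]
Let $\Act$ be a finite set of at least two actions. The set $\Prop$ consists of finitely many ordinary atoms $p,q,\dots$, an atom $\post(a)$ for each action $a$, and an atom $\pre(\bar a)$ for each nonempty finite action sequence $\bar a$. Formulas are given by
\[
\varphi::=\chi_t\mid \doo(a)_t\mid\Box_t\varphi\mid\varphi\wedge\varphi\mid\neg\varphi
\qquad(\chi\in\Prop,\ a\in\Act,\ t\in\mathbb N),
\]
and $\Diamond_t$ stands for $\neg\Box_t\neg$. A \emph{strong belief} is a Boolean combination of formulas $\Box_0\varphi$.
\end{definition}

\subsection{Semantics}

\begin{definition}[Tree]
A \emph{tree} is a pair $T=(W,v)$. Here $W\subseteq\Act^*$ is nonempty and closed under prefixes, every $w\in W$ has a child $wa\in W$, and $v:W\to2^{\Prop}$ satisfies:
\begin{enumerate}
\item[(T1)] if $wa\in W$, then $\post(a)\in v(wa)$;
\item[(T2)] if $\pre(a)\in v(w)$, then $wa\in W$;
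\item[(T3)] if $\pre(a,\bar b)\in v(w)$, then $wa\in W$ and $\pre(\bar b)\in v(wa)$;
\item[(T4)] if $\pre(\bar a,b)\in v(w)$, then $\pre(\bar a)\in v(w)$.
\end{enumerate}
The set of all trees is $\TT$. A \emph{path} is a sequence $\pi\in\Act^{\mathbb N}$ with all finite prefixes in $W$.
\end{definition}

On a path $\pi$, the formula $\chi_t$ holds iff $\chi\in v(\pi(0)\cdots\pi(t-1))$, and $\doo(a)_t$ holds iff $\pi(t)=a$. The formula $\Box_t\varphi$ holds iff $\varphi$ holds on every path with the same first $t$ actions.

The truth of a strong belief does not depend on the path, so we take trees as models of strong beliefs. For a set $\Phi$ of strong beliefs, $\Mod(\Phi)$ is the set of trees satisfying $\Phi$. For $M\subseteq\TT$, $\Thy(M)$ is the set of strong beliefs true throughout $M$. Consistency, $\models$ and $\equiv$ are understood semantically.

The \emph{$t$-bounded tree} $T^{|t}$ consists of the nodes $w$ of length at most $t$ with their valuations, where $\pre(a_0,\dots,a_k)$ is recorded only if $|w|+k\le t$. We give $\TT$ the topology generated by the sets $\{T':T'^{|t}=T^{|t}\}$. Thus $T_n\to T$ iff, for every $t$, we have $T_n^{|t}=T^{|t}$ for all large $n$. A set is \emph{clopen} if it is closed and open.

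\begin{lemma}\label{l:space}
The space $\TT$ is compact and metrizable, with a countable base of clopen sets. The model sets of single strong beliefs are exactly the clopen sets. The model sets of sets of strong beliefs are exactly the closed sets, and $\Mod(\Thy(M))$ is the closure $\overline M$.
\end{lemma}

\section{Adding intentions}\label{s:int}

\begin{definition}[Belief-intention database]
A \emph{belief database} $\SB$ is a consistent set of strong beliefs that contains every strong belief it entails. An \emph{intention} is a pair $(a,t)\in\Act\times\mathbb N$. An \emph{intention database} $I$ is a possibly infinite set of intentions with distinct time points. A \emph{belief-intention database} is a pair $(\SB,I)$.
\end{definition}

Storing only strong beliefs loses nothing, since a formula $\varphi$ follows from $\SB$ iff $\Box_0\varphi$ does. We exclude inconsistent databases and inputs, because no set of intentions coheres with them.

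For a finite nonempty intention database $F$ with first time $s$ and last time $u$, \citet{vZ20} put
\[
\Coh(F)=\Diamond_0\bigvee\bigl\{\pre(a_s,\dots,a_u)_s : a_t=a\text{ whenever }(a,t)\in F\bigr\}.
\]
We set $\Coh(\emptyset)=\top$, and $\Coh(F)=\bot$ if $F$ has two intentions with the same time point.

\begin{definition}[Coherence]
Let $J$ be any set of intentions. The pair $(\SB,J)$ is \emph{coherent} if some one model of $\SB$ satisfies $\Coh(F)$ for all finite $F\subseteq J$.
\end{definition}

Below, $i$ is an intention or the empty intention $\epsilon$, and $\{\epsilon\}$ is read as $\emptyset$.

\begin{definition}[Options]
Given $(\SB,I)$ and $i$, let $\ih=\{i\}$ if $(\SB,\{i\})$ is coherent, and $\ih=\emptyset$ otherwise. An \emph{option} is a set $J\subseteq I$ such that $(\SB,J\cup\ih)$ is coherent.
\end{definition}

The options are the parts of the old plan that can be kept. We give $2^I$ the product topology, in which convergence again means agreement up to later and later times.

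\begin{lemma}\label{l:coh}
\begin{enumerate}
\item[(a)] $(\SB,J)$ is coherent iff $\SB$ is consistent with $\Coh(F)$ for each finite $F\subseteq J$. For finite $J$, this holds iff $\SB$ is consistent with $\Coh(J)$.
\item[(b)] The options form a nonempty closed subset of $2^I$, and subsets of options are options.
\item[(c)] For every nonempty closed $\DD\subseteq2^I$ there is a belief database $\SB_\DD$ such that the options for $(\SB_\DD,I)$ and $\epsilon$ are exactly the subsets of members of $\DD$.
\end{enumerate}
\end{lemma}

By (a), our notion of coherence extends the original one.

\section{Revision of belief and intention}\label{s:rev}

\subsection{Preliminaries: minimal models}

For a total pre-order $\le$, let $\min(C,\le)=\{x\in C:x\le y\text{ for all }y\in C\}$. Lower elements are preferred.

\begin{definition}[Limit-closed pre-order]
A total pre-order on a metrizable space is \emph{limit-closed} if
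\[
x_0\ge x_1\ge x_2\ge\cdots\ \text{ and }\ x_n\to x\quad\text{imply}\quad x\le x_0.
\]
\end{definition}

Applying the condition to tails gives $x\le x_n$ for every $n$. For real-valued functions, the analogous condition is known to guarantee minima on compact sets \citep{CCY02}. Our pre-orders need not embed in the reals, so we must also exclude uncountable descending chains.

\begin{lemma}\label{l:limit}
A total pre-order on a compact metrizable space is limit-closed iff $\min(C,\le)$ is nonempty and closed for every nonempty closed set $C$.
\end{lemma}

\begin{proof}
($\Leftarrow$) Let $x_0\ge x_1\ge\cdots$ converge to $x$. The set $C=\{x,x_0,x_1,\dots\}$ is closed. If $\min(C,\le)$ contains some $x_n$, it contains all later terms, and hence $x$ because it is closed. Otherwise it equals $\{x\}$. In both cases $x\le x_0$.

($\Rightarrow$) First, there is no strictly decreasing sequence $(x_\alpha)_{\alpha<\omega_1}$. Suppose there were, and fix a countable base. The basic open sets that contain only countably many terms together contain only countably many terms. So for some $\alpha$, every neighbourhood of $x_\alpha$ contains uncountably many terms. We can then choose $\alpha<\alpha_0<\alpha_1<\cdots$ with $x_{\alpha_n}\to x_\alpha$. Limit-closedness gives $x_\alpha\le x_{\alpha_0}$, a contradiction.

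Now suppose that a nonempty closed set $C$ has no minimum. By transfinite recursion choose elements of $C$, each strictly below all earlier ones, for as long as possible. The process stops at a countable limit ordinal. Take a cofinal subsequence of type $\omega$, and then a convergent subsequence of it. The limit lies in $C$, and by limit-closedness it is strictly below all chosen elements. So the process could have continued, a contradiction.

Finally, if $x_n\in\min(C,\le)$ and $x_n\to x$, then $x\in C$ and $x\le x_0$. Hence $\min(C,\le)$ is closed.
\end{proof}

\subsection{Revision postulates}

With unbounded time, a report such as ``the shop is closed every Sunday'' is an infinite set of formulas. We leave open which such sets the agent can receive.

\begin{definition}[Input language]
An \emph{input language} is a class $\NN$ of consistent sets of strong beliefs, called \emph{inputs}, that contains every consistent singleton and is closed under equivalence, under consistent unions $\Phi\cup\Phi'$, and under $\Phi\vee\Phi'=\{\varphi\vee\varphi':\varphi\in\Phi,\ \varphi'\in\Phi'\}$. We write $\CC=\{\Mod(\Phi):\Phi\in\NN\}$, and call $\NN$ \emph{countable} if $\CC$ is countable.
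\end{definition}

The smallest input language, $\NN_{\mathrm{fin}}$, consists of the single formulas up to equivalence. The largest, $\NN_{\mathrm{all}}$, consists of all consistent sets. The recursively enumerable sets give a countable language in between. From now on $\NN$ is an arbitrary input language.

\begin{definition}[Strong belief revision function]
A \emph{strong belief revision function} maps each belief database $\SB$ and input $\Phi$ to a belief database $\SB\circ\Phi$ such that:
\begin{enumerate}
\item[(R1)] $\SB\circ\Phi\models\Phi$.
\item[(R2)] If $\SB\cup\Phi$ is consistent, then $\SB\circ\Phi\equiv\SB\cup\Phi$.
\item[(R3)] $\SB\circ\Phi$ is consistent.
\item[(R4)] If $\Phi\equiv\Phi'$, then $\SB\circ\Phi=\SB\circ\Phi'$.
\item[(R5)] If $\Phi\cup\Phi'$ is consistent, then $(\SB\circ\Phi)\cup\Phi'\models\SB\circ(\Phi\cup\Phi')$.
\item[(R6)] If $(\SB\circ\Phi)\cup\Phi'$ is consistent, then $\SB\circ(\Phi\cup\Phi')\models(\SB\circ\Phi)\cup\Phi'$.
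\item[(R7)] If $\Phi_0\models\Phi_1\models\Phi_2\models\cdots$, then $\Phi_0\cup\bigcap_n(\SB\circ\Phi_n)\models\SB\circ\Phi_0$.
\end{enumerate}
\end{definition}

Postulates (R1)--(R6) are those of Katsuno and Mendelzon. By (R5), everything believed after revising by $\Phi_0$ can be recovered by revising by a weaker input $\Phi_n$ and then adding $\Phi_0$. Postulate (R7) says that the beliefs common to a whole chain of such revisions are enough for this purpose.

\begin{definition}[Intention revision function]
An \emph{intention revision function} maps each $(\SB,I)$ and $i$ to a database $(\SB,I)\otimes i=(\SB,I')$ that satisfies the postulates of \citet{vZ20}:
\begin{enumerate}
\item[(P1)] $(\SB,I')$ is coherent.
\item[(P2)] If $(\SB,\{i\})$ is coherent, then $\{i\}\subseteq I'$.
\item[(P3)] If $(\SB,I\cup\{i\})$ is coherent, then $I\cup\{i\}\subseteq I'$.
\item[(P4)] $I'\subseteq I\cup\{i\}$.
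\item[(P5)] If $I'\subsetneq I''\subseteq I\cup\{i\}$, then $(\SB,I'')$ is not coherent.
\end{enumerate}
\end{definition}

\begin{definition}[Belief-intention revision function]
A \emph{belief-intention revision function} has the form $(\SB,I)*(\Phi,i)=(\SB\circ\Phi,I)\otimes i$, with $\circ$ and $\otimes$ as above.
\end{definition}

Postulates (P1)--(P5) constrain one revision at a time. If Molly can afford either food or soap, they allow it to keep the food when it expects rain and the soap when it does not, although its options are the same. An order on intentions that is independent of beliefs therefore requires postulates that compare revisions.

Fix $I$. For a pair $r=(\SB,i)$, let $\OO_r$ be the set of options and let $K_r=I'\cap I$ be the set of old intentions that are kept. We say that $r$ \emph{favours $j$ over $k$} if $j\in K_r$, $k\in I\setminus K_r$ and $(K_r\setminus\{j\})\cup\{k\}\in\OO_r$. The following optional postulates range over all $I$ and all such pairs $r,s$.
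\begin{enumerate}
\item[(P6)] If $K_r\in\OO_s$ and $K_s\in\OO_r$, then $K_r=K_s$.
\item[(P7)] If $(K_r\cap K_s)\cup\{j\}\in\OO_r\cap\OO_s$ for every $j\in K_r\cup K_s$, then $K_r=K_s$.
\item[(P8)] If $r$ favours $j$ over $k$, then $s$ does not favour $k$ over $j$.
\end{enumerate}
Postulate (P6) is the weak axiom of revealed preference \citep{Sa38}. Postulate (P7) says that a difference in outcome can always be traced to a single intention. It implies (P6), since subsets of options are options. Postulate (P8) forbids reversals between two intentions.

\subsection{Representation Theorem}

\begin{definition}[Selection function]
A \emph{selection function} for $I$ maps each $\SB$ and $i$ to $\gamma_I(\SB,i)=K\cup\ih$, where $K$ is an option that is maximal under inclusion. We single out two kinds.
\begin{itemize}
\item A \emph{plan order} is a limit-closed linear order $\sqsubseteq$ on $2^I$ such that $J\supseteq J'$ implies $J\sqsubseteq J'$. It \emph{generates} $\gamma_I$ if $K$ is always the $\sqsubseteq$-least option.
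\item A \emph{priority order} is a well-order $\lhd$ of $I$. It \emph{generates} $\gamma_I$ if $K$ is always the \emph{greedy} set, defined recursively by: $j\in K$ iff $\{k\in K:k\lhd j\}\cup\{j\}$ is an option.
\end{itemize}
\end{definition}

\begin{definition}[Faithful assignment]\label{d:faith}
A \emph{faithful assignment} gives each intention database $I$ a selection function $\gamma_I$, and each belief database $\SB$ a total pre-order $\le_{\SB}$ on $\TT$, such that:
\begin{enumerate}
\item If $T,T'\in\Mod(\SB)$, then $T\le_{\SB}T'$.
\item If $T\in\Mod(\SB)$ and $T'\notin\Mod(\SB)$, then $T<_{\SB}T'$.
\item $\le_{\SB}$ is limit-closed.
\end{enumerate}
\end{definition}

\begin{remark}
Condition 3 replaces the requirement of \citet{vZ20} that trees which agree up to the bound $t$ be equally plausible. Their requirement implies ours: if $T_n\to T$, then $T_n^{|t}=T^{|t}$ for some $n$, so $T$ is tied with $T_n$.
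\end{remark}

\begin{theorem}[Representation Theorem]\label{thm:main}
Let $\NN$ be any input language. Every faithful assignment defines a function $(\SB,I)*(\Phi,i)=(\SB',I')$ by
\begin{equation}\label{eq:rep}
\Mod(\SB')=\min(\Mod(\Phi),\le_{\SB}),\qquad I'=\gamma_I(\SB',i).
\end{equation}
\begin{enumerate}
\item[(a)] The functions so defined are exactly the belief-intention revision functions.
\item[(b)] Such a function satisfies (P6) iff every $\gamma_I$ is generated by a plan order.
\item[(c)] It satisfies (P7) and (P8) iff every $\gamma_I$ is generated by a priority order.
\end{enumerate}
Every plan order and every priority order generates a selection function, and the orders in (b) and (c) are unique. For $\NN=\NN_{\mathrm{all}}$ the pre-orders $\le_{\SB}$ are unique as well.
\end{theorem}

The proof is in Appendix~\ref{a:rep}. In the bounded case one compares two trees by revising with a formula that describes just those two. Here no such input need exist, and a tree may be selected by no input at all. We rank the inputs first, and place each tree at the supremum of the inputs it satisfies. Ties between trees that are never selected are then broken by a well-order. Postulate (R7) makes the result limit-closed.

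We next determine when the original postulates suffice. Sets $D_k$ \emph{converge} to a tree $x$ if every neighbourhood of $x$ includes all but finitely many of them.

\begin{definition}[Saturated input language]
The language $\NN$ is \emph{saturated} if the following holds. Whenever $C,D_0,D_1,\ldots\in\CC$, the sets $D_k$ are disjoint from $C$ and converge to a tree in $C$, and $y_k\in D_k$ for all $k$, there is $D\in\CC$ with $D\subseteq C\cup\bigcup_kD_k$ and $y_k\in D$ for infinitely many $k$.
\end{definition}

\begin{theorem}[Redundancy of (R7)]\label{thm:red}
Postulates (R1)--(R6) imply (R7) iff $\NN$ is saturated.
\end{theorem}

\begin{corollary}\label{cor:red}
\begin{enumerate}
\item[(a)] For $\NN_{\mathrm{fin}}$ and $\NN_{\mathrm{all}}$, Theorem~\ref{thm:main} holds with (R7) omitted.
\item[(b)] For every countable $\NN\ne\NN_{\mathrm{fin}}$, it fails with (R7) omitted.
\item[(c)] A function satisfying (R1)--(R6) on $\NN$ extends to one satisfying (R1)--(R6) on $\NN_{\mathrm{all}}$ iff it satisfies (R7).
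\end{enumerate}
\end{corollary}

By (c), postulate (R7) is exactly what an agent needs if its revision policy is to survive every enlargement of its input language.

\subsection{Examples}

Let $p$ mean that the shop is open. Put $\theta_n=\Box_0p_n\wedge\bigwedge_{k<n}\neg\Box_0p_k$, which says that $n$ is the first day on which it is certain to be open. Let $L_n=\Mod(\theta_n)$, and let $Z$ be the closed set of the remaining trees.

Suppose that a strong belief $\varphi$ has no time index above $t$, and has a model outside $L_0\cup\dots\cup L_t$. Then it has a model in $L_m$ for every $m>t$, because we can change $p$ freely after time $t$. We use this observation in both examples.

\begin{example}[Finite databases]\label{ex:one}
Let $\SB=\Thy(L_0)$, and order the trees in levels
\[
L_0<L_2<L_4<\cdots<Z<\cdots<L_5<L_3<L_1.
\]
A convergent non-increasing sequence either ends up in one level, which is closed, or runs through infinitely many odd levels and has its limit in $Z$. So the pre-order is limit-closed. By the observation, $\SB\circ\{\varphi\}\equiv\varphi\wedge\theta_n$ for some $n\le t+2$. Thus revising $\SB$ by a single formula yields a single formula, although there is no time bound.

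Revising by $\theta_{2k+1}\vee\theta_{2k+3}$ yields $\theta_{2k+3}$ for every $k$. Hence no ranking of trees by natural numbers or ordinals represents this operator.
\end{example}

\begin{example}[Molly]
Now move $Z$ to the top:
\[
L_0<L_2<L_4<\cdots<L_5<L_3<L_1<Z.
\]
Let $\CC$ consist of the nonempty sets $A\cup(B\cap Z)$ with $A,B$ clopen. So Molly understands single formulas and the report that the shop is never certain to open. If $A\neq\emptyset$, the minimal trees of such a set are those of $A$ in Example~\ref{ex:one}. Otherwise they form the set $B\cap Z$. Hence (R1)--(R6) hold at $\SB$.

However, the input with models $Z\cup L_1\cup L_3\cup\dots\cup L_{2n+1}$ yields $L_{2n+1}$. The closure of the union of these results includes $Z$, while the result for $n=0$ excludes $Z$. So (R7) fails. Accordingly, the new input $\{\neg\theta_{2k}:k\in\mathbb N\}$ has no minimal model.
\end{example}

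\section{Iterated revision}\label{s:iter}

Following \citet{DP97}, we now let $\circ$ map an \emph{epistemic state} $\Psi$ and an input to a new state. Each state has a belief database $\Bel(\Psi)$, and stands for that database in logical statements. Postulates (R1)--(R7) are read in this way for each fixed $\Psi$. In particular, (R4) only equates the resulting beliefs. The iteration postulates are:
\begin{enumerate}
\item[(C1)] If $\Phi'\models\Phi$, then $(\Psi\circ\Phi)\circ\Phi'\equiv\Psi\circ\Phi'$.
\item[(C2)] If $\Phi'\cup\Phi$ is inconsistent, then $(\Psi\circ\Phi)\circ\Phi'\equiv\Psi\circ\Phi'$.
\item[(C3)] If $\Psi\circ\Phi'\models\Phi$, then $(\Psi\circ\Phi)\circ\Phi'\models\Phi$.
\item[(C4)] If $\Psi\circ\Phi'$ is consistent with $\Phi$, then so is $(\Psi\circ\Phi)\circ\Phi'$.
\end{enumerate}

\begin{definition}[Epistemic belief-intention revision function]
A function of the form $(\Psi,I)*(\Phi,i)=(\Psi\circ\Phi,I')$ is an \emph{epistemic belief-intention revision function} if $\circ$ satisfies (R1)--(R7) and (C1)--(C4), and $I'$ is obtained by applying a fixed intention revision function to $(\Bel(\Psi\circ\Phi),I)$ and $i$.
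\end{definition}

\begin{definition}[Faithful assignment for iterated revision]
Such an assignment gives each $I$ a selection function $\gamma_I$, and each $\Psi$ a total pre-order $\le_\Psi$ that satisfies Conditions 1--3 of Definition~\ref{d:faith} for $\Bel(\Psi)$. In addition, for every input $\Phi$:
\begin{enumerate}
\item[4.] $\le_\Psi$ and $\le_{\Psi\circ\Phi}$ agree on $\Mod(\Phi)$.
\item[5.] They agree on $\TT\setminus\Mod(\Phi)$.
\item[6.] If $T\in\Mod(\Phi)$, $T'\notin\Mod(\Phi)$ and $T<_\Psi T'$, then $T<_{\Psi\circ\Phi}T'$.
\item[7.] If $T\in\Mod(\Phi)$, $T'\notin\Mod(\Phi)$ and $T\le_\Psi T'$, then $T\le_{\Psi\circ\Phi}T'$.
\end{enumerate}
\end{definition}

\begin{theorem}[Representation Theorem for iterated revision]\label{thm:iter}
Let $\NN$ be any input language. A function of the form $(\Psi,I)*(\Phi,i)=(\Psi\circ\Phi,I')$ is an epistemic belief-intention revision function iff there is a faithful assignment for iterated revision with
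\[
\Mod(\Bel(\Psi\circ\Phi))=\min(\Mod(\Phi),\le_\Psi),\qquad I'=\gamma_I(\Bel(\Psi\circ\Phi),i).
\]
If $\NN$ is saturated, then (R7) may be omitted.
\end{theorem}

Conditions 4--7 hold for all trees, including those that no input selects. Parts (b) and (c) of Theorem~\ref{thm:main} concern only the intention revision function, so they apply here too.

To see that the postulates are jointly satisfiable, take as states all limit-closed total pre-orders $\le$ on $\TT$, with $\Bel(\le)=\Thy(\min(\TT,\le))$. Revise lexicographically \citep{Na94}: put the models of $\Phi$ strictly below all other trees, and keep the order inside both parts. Give earlier intentions priority over later ones, as \citet{vZ20} do.

\begin{theorem}\label{thm:conc}
This operator is an epistemic belief-intention revision function for every input language, and it satisfies (P6)--(P8).
\end{theorem}

\section{Related Work}\label{s:rel}

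\subsection{Intention revision}

The logic, the coherence formula and (P1)--(P5) are due to \citet{vZ20}. Our belief arguments use only the topological properties in Lemma~\ref{l:space}. Applied to the finite space of $t$-bounded trees, where Condition 3 and (R7) are automatic, they give the bounded theorems of that paper for consistent inputs. \citet{MADD24} prove Katsuno-Mendelzon-style theorems for beliefs and intentions in a probabilistic temporal logic. They treat stochastic actions and complex intentions, which we do not consider.

\subsection{Revision in infinite languages}

\citet{Gr88} represents revision by single sentences using systems of spheres that satisfy a limit assumption. \citet{Pe04} and \citet{PKW12} study the corresponding smoothness conditions for infinite inputs. The most general representation theorem we know is that of \citet{FRS}. It covers all Tarskian logics, and assumes that the preference relations are \emph{min-complete} and \emph{min-expressible}, that is, that minima exist and are definable.

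The mere existence of a representing pre-order without a time bound is thus known, and we do not claim it. In our setting, Lemma~\ref{l:limit} reduces the two assumptions, for arbitrary sets of formulas, to a condition on sequences. Theorems~\ref{thm:main} and~\ref{thm:red} determine, for each input language, which operators have a pre-order of this kind. Theorem~\ref{thm:iter} shows that the pre-orders can be chosen compatibly across revisions. The ranking of inputs at the start of our proof is a standard device \citep{Gr88,LM92}. It is also known that well-founded orders do not suffice in infinite languages \citep{LM92,Pe04}.

Extensions from finite to infinite inputs were studied by \citet{KL95} and \citet{ZF01}. Postulate (R7) resembles the antitonic representations of Kaluzhny and Lehmann, which intersect the conclusions of all weaker premises, whereas (R7) intersects along one chain. It differs from the limit postulate of Zhang and Foo, which computes revision by an infinite set from revisions by finite ones. \citet{RS26} show that, in general logics, revision by sentences cannot always be represented as multiple revision. Corollary~\ref{cor:red}(c) gives an exact criterion for extendability in PAL. Versions of the Darwiche-Pearl postulates for sets of sentences appear in \citet{Zh04}.

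\subsection{Optimization and choice theory}

For real-valued functions, the analogue of limit-closedness is lower semicontinuity from above \citep{CCY02}. The condition on pre-orders occurs among the hypotheses of minimal element theorems \citep{HZ}. Postulates (R5) and (R6) amount to the choice axiom of \citet{Ar59}, and the construction of a linear order from (P6) is the usual revealed preference argument. Postulates (P7) and (P8) are in the spirit of the axioms for lexicographic preferences of \citet{Fi75}. \citet{DDY} characterize lexicographic choice from finite sets under capacity and feasibility constraints. In our setting $I$ may be infinite, and the well-foundedness of the priority order is derived from the postulates.

\section{Future Work}\label{s:fut}

Lemma~\ref{l:limit} uses a countable base, so our proofs do not cover uncountable languages, such as one with real time indices. The tie-breaking step in Theorem~\ref{thm:main} uses a well-order of $\TT$, and we do not know whether it can always be made constructive. Finally, (P6)--(P8) compare revisions of the same intention database. Postulates that relate the orders on $I$ and on $I'$ would give an analogue of (C1)--(C4) for intentions.

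\section{Conclusion}

The representation of belief-intention revision needs no time bound. It suffices to require that the pre-orders be limit-closed. For single formulas and for arbitrary sets of formulas, the original postulates characterize the resulting operators. In general one adds (R7), and this addition is needed exactly when the input language is not saturated. Under (P6), intentions are revised by minimizing an order that obeys the same condition.

\begin{thebibliography}{99}\small

\bibitem[Arrow(1959)]{Ar59} Arrow, K.J., 1959. Rational choice functions and orderings. Economica 26, 121--127.

\bibitem[Chen et al.(2002)]{CCY02} Chen, Y., Cho, Y.J., Yang, L., 2002. Note on the results with lower semi-continuity. Bulletin of the Korean Mathematical Society 39, 535--541.

\bibitem[Cohen and Levesque(1990)]{CL90} Cohen, P.R., Levesque, H.J., 1990. Intention is choice with commitment. Artificial Intelligence 42, 213--261.

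\bibitem[Darwiche and Pearl(1997)]{DP97} Darwiche, A., Pearl, J., 1997. On the logic of iterated belief revision. Artificial Intelligence 89, 1--29.

\bibitem[Do\u{g}an et al.(2019)]{DDY} Do\u{g}an, B., Do\u{g}an, S., Y{\i}ld{\i}z, K., 2019. Lexicographic choice under variable capacity constraints. arXiv:1910.13237.

\bibitem[Falakh et al.(2021)]{FRS} Falakh, F.M., Rudolph, S., Sauerwald, K., 2021. AGM belief revision, semantically. arXiv:2112.13557.

\bibitem[Fishburn(1975)]{Fi75} Fishburn, P.C., 1975. Axioms for lexicographic preferences. Review of Economic Studies 42, 415--419.

\bibitem[Grove(1988)]{Gr88} Grove, A., 1988. Two modellings for theory change. Journal of Philosophical Logic 17, 157--170.

\bibitem[Hamel and Z\u{a}linescu(2018)]{HZ} Hamel, A.H., Z\u{a}linescu, C., 2018. Minimal element theorems revisited. arXiv:1805.12193.

\bibitem[Kaluzhny and Lehmann(1995)]{KL95} Kaluzhny, Y., Lehmann, D., 1995. Deductive nonmonotonic inference operations: antitonic representations. Journal of Logic and Computation 5. arXiv:cs/0203003.

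\bibitem[Katsuno and Mendelzon(1991)]{KM91} Katsuno, H., Mendelzon, A.O., 1991. Propositional knowledge base revision and minimal change. Artificial Intelligence 52, 263--294.

\bibitem[Lehmann and Magidor(1992)]{LM92} Lehmann, D., Magidor, M., 1992. What does a conditional knowledge base entail? Artificial Intelligence 55, 1--60.

\bibitem[Motamed et al.(2024)]{MADD24} Motamed, N., Alechina, N., Dastani, M., Doder, D., 2024. Revising beliefs and intentions in stochastic environments. In: Proceedings of IJCAI 2024, 3513--3522.

\bibitem[Nayak(1994)]{Na94} Nayak, A.C., 1994. Iterated belief change based on epistemic entrenchment. Erkenntnis 41, 353--390.

\bibitem[Peppas(2004)]{Pe04} Peppas, P., 2004. The limit assumption and multiple revision. Journal of Logic and Computation 14, 355--371.

\bibitem[Peppas et al.(2012)]{PKW12} Peppas, P., Koutras, C.D., Williams, M.-A., 2012. Maps in multiple belief change. ACM Transactions on Computational Logic 13(4).

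\bibitem[Rudolph and Sauerwald(2026)]{RS26} Rudolph, S., Sauerwald, K., 2026. Mutual irreducibility of revision and multiple revision. In: Proceedings of FoIKS 2026.

\bibitem[Samuelson(1938)]{Sa38} Samuelson, P.A., 1938. A note on the pure theory of consumer's behaviour. Economica 5, 61--71.

\bibitem[Shoham(2009)]{Sh09} Shoham, Y., 2009. Logical theories of intention and the database perspective. Journal of Philosophical Logic 38, 633--647.

\bibitem[van Zee et al.(2020)]{vZ20} van Zee, M., Doder, D., van der Torre, L., Dastani, M., Icard, T., Pacuit, E., 2020. Intention as commitment toward time. Artificial Intelligence 283. arXiv:2004.08144.

\bibitem[Zhang(2004)]{Zh04} Zhang, D., 2004. Properties of iterated multiple belief revision. In: Proceedings of LPNMR 2004.

\bibitem[Zhang and Foo(2001)]{ZF01} Zhang, D., Foo, N., 2001. Infinitary belief revision. Journal of Philosophical Logic 30, 525--570.

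\end{thebibliography}

\appendix

\section{Compactness and Coherence Proofs}

\begin{proof}[Proof of Lemma~\ref{l:space}]
Encode a tree by the countably many bits ``$w\in W$'' and ``$w\in W$ and $\chi\in v(w)$''. Each $T^{|t}$ records finitely many bits, and every bit is recorded for all large $t$. So our topology is the product topology. Since $\Act$ is finite, each instance of a defining condition on trees involves finitely many bits. Hence $\TT$ is a closed subset of a countable power of $\{0,1\}$, which proves the first claim.

For $w=a_0\cdots a_{n-1}$ let $\delta_w=\bigwedge_{k<n}\doo(a_k)_k$. The two kinds of bits are expressed by $\Diamond_0\delta_w$ and $\Diamond_0(\delta_w\wedge\chi_n)$. By compactness a clopen set depends on finitely many bits, so it is defined by a strong belief. Conversely, a strong belief with time indices at most $t$ depends only on the nodes of length at most $t+1$ and on the finitely many atoms it mentions. So it defines a clopen set. The remaining claims follow because $\overline M$ is the intersection of the clopen sets that include $M$.
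\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:coh}]
(a) We first show that $\Coh(F)\models\Coh(F')$ for finite $F'\subseteq F$. We may assume that $F'$ is nonempty and that $F$ has distinct time points. Take a node and an action sequence that witness $\Coh(F)$. By (T4), cut the sequence after the last time of $F'$. By (T3), move along it to the first time of $F'$. The result witnesses $\Coh(F')$.

This proves the claim for finite $J$. In general, it shows that the closed sets $\Mod(\SB\cup\{\Coh(F)\})$, for finite $F\subseteq J$, form a downward directed family. By compactness their intersection is nonempty iff each of them is.

(b) The empty set is an option, and subsets of options are options. If $J$ is not an option, then by (a) some finite $F\subseteq J$ is not one. The supersets of $F$ form a neighbourhood of $J$ that contains no option.

(c) Fix an action $b$, and for each action $a$ an action $a'\ne a$. For $J\subseteq I$, let $\pi_J(t)=a$ if $(a,t)\in J$, let $\pi_J(t)=a'$ if $(a,t)\in I\setminus J$, and let $\pi_J(t)=b$ at all other times. Let $T_J$ have $\pi_J$ as its only path. At the node of length $t$, the true atoms are $\post(\pi_J(t-1))$ if $t>0$, and $\pre(\pi_J(t),\dots,\pi_J(t+k))$ for all $k\geq 0$. Then (T1)--(T4) hold. For finite $F\subseteq I$ we have $T_J\models\Coh(F)$ iff $F\subseteq J$.

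The map $J\mapsto T_J$ is continuous, so $M=\{T_J:J\in\DD\}$ is closed. Thus $\SB_\DD=\Thy(M)$ has model set $M$. A set $J'\subseteq I$ is therefore coherent with $\SB_\DD$ iff $J'\subseteq J$ for some $J\in\DD$.
\end{proof}

\section{Representation Theorem Proofs}\label{a:rep}

We write $x,y,z$ for trees. Fix a metric on $\TT$ and a well-order $\le_{\mathrm w}$ of $\TT$. The family $\CC$ consists of nonempty closed sets, contains all nonempty clopen sets, and is closed under binary unions and nonempty binary intersections.

\subsection{Beliefs}

Fix $\SB$. Postulate (R4) says that $f(\Mod(\Phi))=\Mod(\SB\circ\Phi)$ is a well-defined function on $\CC$. Postulates (R1), (R3), (R5) and (R6) then amount to the following, for $C,D\in\CC$.
\begin{enumerate}
\item[(F1)] $f(C)$ is a nonempty closed subset of $C$.
\item[(F2)] If $D\subseteq C$ and $f(C)$ meets $D$, then $f(D)=f(C)\cap D$.
\end{enumerate}
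Given these, (R2) is equivalent to $f(\TT)=\Mod(\SB)$. By Lemma~\ref{l:space}, (R7) is equivalent to:
\begin{enumerate}
\item[(F3)] If $C_0\subseteq C_1\subseteq\cdots$ are in $\CC$, then $C_0\cap\overline{\bigcup_nf(C_n)}\subseteq f(C_0)$.
\end{enumerate}

\begin{lemma}\label{l:sound}
If $\le$ is limit-closed, then $f(C)=\min(C,\le)$ satisfies (F1)--(F3).
\end{lemma}

\begin{proof}
Lemma~\ref{l:limit} gives (F1), and (F2) holds for every total pre-order. For (F3), let $x\in C_0$ be the limit of trees $y_k\in f(C_{n_k})$. Passing to a subsequence, we may assume $n_0\le n_1\le\cdots$. Then $y_0\ge y_1\ge\cdots$, so $x\le y_0$. Since $y_0$ is minimal in $C_{n_0}\supseteq C_0$, we get $x\in f(C_0)$.
\end{proof}

For the converse, let $f$ satisfy (F1) and (F2). Put $C\preceq D$ iff $f(C\cup D)$ meets $C$.

\begin{lemma}\label{l:inputs}
\begin{enumerate}
\item[(a)] $\preceq$ is a total pre-order on $\CC$.
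\item[(b)] If $D\subseteq C$, then $C\preceq D$. In that case $D\preceq C$ iff $f(C)$ meets $D$.
\item[(c)] If $E$ is the union of finitely many members of $\CC$, and $D$ is $\preceq$-least among them, then $f(D)\subseteq f(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C\cup D\subseteq E$ and $f(E)$ meets $C\cup D$, then (F2) gives
\begin{equation}\label{eq:dag}
C\preceq D\iff f(E)\text{ meets }C.
\end{equation}
Totality follows from (F1). Let $C\preceq D\preceq G$ and $E=C\cup D\cup G$. The set $f(E)$ meets one of the three sets. By \eqref{eq:dag}, if it meets $G$ then it meets $D$, and if it meets $D$ then it meets $C$. So it meets $C$, and $C\preceq G$. Part (b) is immediate from $C\cup D=C$. In (c), $f(E)$ meets one of the given sets, so it meets $D$ by \eqref{eq:dag}. Now apply (F2).
\end{proof}

Let $\CC_x=\{C\in\CC:x\in C\}$. Define
\[
x\le^\circ y\iff\text{for every }C\in\CC_x\text{ there is }D\in\CC_y\text{ with }C\preceq D.
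\]
This is a total pre-order, and
\begin{equation}\label{eq:strict}
x<^\circ y\iff\text{some }D\in\CC_y\text{ satisfies }C\prec D\text{ for all }C\in\CC_x.
\end{equation}
We call its equivalence classes \emph{levels}. A tree is \emph{exposed} if it lies in $f(C)$ for some $C\in\CC$.

\begin{lemma}\label{l:exposed}
\begin{enumerate}
\item[(a)] For $C\in\CC_x$, we have $x\in f(C)$ iff $C$ is $\preceq$-greatest in $\CC_x$.
\item[(b)] In each level, either all trees are exposed or none is.
\item[(c)] $f(C)=\min(C,\le^\circ)$ for all $C\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\in f(C)$ and $D\in\CC_x$, then $D\preceq C\cap D\preceq C$ by Lemma~\ref{l:inputs}(b). If $x\notin f(C)$, then, since $f(C)$ is closed, some clopen $A\ni x$ misses $f(C)$. By the same lemma $C\prec C\cap A$, and $C\cap A\in\CC_x$.

(b) Let $x$ and $y$ be in the same level, and let $C$ be greatest in $\CC_x$. Some $D\in\CC_y$ has $C\preceq D$, and every $D'\in\CC_y$ has $D'\preceq C$. So $D$ is greatest in $\CC_y$. Now use (a).

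(c) Let $x\in f(C)$ and $y\in C$. By (a), $C$ is greatest in $\CC_x$. As $C\in\CC_y$, we get $x\le^\circ y$. If $y\notin f(C)$, then $C$ is not greatest in $\CC_y$, so $x<^\circ y$.
\end{proof}

Obtain $\le^f$ from $\le^\circ$ by ordering each unexposed level by $\le_{\mathrm w}$, and leaving all other comparisons unchanged. This is a total pre-order. Since exposed levels are not split, we still have $f(C)=\min(C,\le^f)$.

\begin{lemma}\label{l:key}
If $f$ also satisfies (F3), then $\le^f$ is limit-closed.
\end{lemma}

\begin{proof}
Suppose that $x>^fx_0\ge^fx_1\ge^f\cdots$ and $x_n\to x$. We will find $C\in\CC_x$, sets $D_n\in\CC$ and trees $y_n\in f(D_n)$ such that
\begin{equation}\label{eq:conf}
C\succ D_0\succeq D_1\succeq\cdots\qquad\text{and}\qquad y_n\to x.
\end{equation}

\emph{Case 1: the sequence is eventually in one level.} Drop the terms outside that level. If the level is unexposed, the sequence is non-increasing in a well-order, so it is eventually constant. Then $x=x_n$ for some $n$, which is impossible. So the level is exposed. It is not split, hence $x_0<^\circ x$. Put $y_n=x_n$ and choose $D_n$ with $y_n\in f(D_n)$. By Lemma~\ref{l:exposed}(a) the sets $D_n$ are all $\preceq$-equivalent, and \eqref{eq:strict} provides $C$.

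\emph{Case 2: the sequence visits infinitely many levels.} Passing to a subsequence, assume $x>^\circ x_0>^\circ x_1>^\circ\cdots$. By \eqref{eq:strict}, choose $C\in\CC_x$ strictly above all members of $\CC_{x_0}$, and $D_n\in\CC_{x_n}$ strictly above all members of $\CC_{x_{n+1}}$. By Lemma~\ref{l:inputs}(b), this property survives when we intersect $D_n$ with a clopen neighbourhood of $x_n$. So we may assume that $D_n$ has diameter at most $2^{-n}$. Any choice of $y_n\in f(D_n)$ now satisfies \eqref{eq:conf}.

In both cases put $C_n=C\cup D_0\cup\dots\cup D_n$. Lemma~\ref{l:inputs}(c) gives $y_n\in f(C_n)$. By (F3), $x\in f(C_0)=f(C\cup D_0)$. Since $x\in C$, this means $C\preceq D_0$, contradicting \eqref{eq:conf}.
\end{proof}

\subsection{Intentions}

\begin{lemma}\label{l:sel}
Postulates (P1)--(P5) hold iff always $I'=K\cup\ih$ for a maximal option $K$. In that case $K=I'\cap I$.
\end{lemma}

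\begin{proof}
Subsets of coherent sets are coherent. So every coherent $J$ with $\ih\subseteq J\subseteq I\cup\{i\}$ equals $(J\cap I)\cup\ih$, and $J\cap I$ is an option.

Assume (P1)--(P5). By (P1), (P2) and (P4), this remark applies to $I'$. An option that properly includes $I'\cap I$ would, together with $\ih$, contradict (P5).

Conversely, let $I'=K\cup\ih$ with $K$ a maximal option. Then (P1), (P2) and (P4) are clear. If $I'\subseteq I''\subseteq I\cup\{i\}$ and $I''$ is coherent, then $I''\cap I$ is an option that includes $K$. So $I''\cap I=K$ and $I''=I'$. This gives (P5), (P3) and the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take a faithful assignment. By Lemmas~\ref{l:space} and~\ref{l:limit}, equation \eqref{eq:rep} defines a belief database $\SB'$. Conditions 1 and 2 say that $\min(\TT,\le_{\SB})=\Mod(\SB)$. Thus Lemma~\ref{l:sound} gives (R1)--(R7), and Lemma~\ref{l:sel} gives (P1)--(P5).

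Conversely, take a belief-intention revision function. For each $\SB$, let $\le_{\SB}$ be $\le^f$ for the associated $f$. It represents $f$. It satisfies Conditions 1 and 2 because $f(\TT)=\Mod(\SB)$, and Condition 3 by Lemma~\ref{l:key}. Lemma~\ref{l:sel} provides $\gamma_I$.

For $\NN_{\mathrm{all}}$ the pre-order is unique, since $x\le_{\SB}y$ iff $x\in f(\{x,y\})$. For every $\NN$, revision by $\top$ leaves beliefs unchanged, so $*$ determines $\otimes$ and all $\gamma_I$.

\smallskip
(b) Fix $I$. Given a plan order, a least option exists by Lemmas~\ref{l:coh}(b) and~\ref{l:limit}. It is maximal because supersets are preferred. So the order generates a selection function, and antisymmetry gives (P6).

Conversely, assume (P6). For nonempty closed $\DD\subseteq2^I$, let $g(\DD)$ be the set kept for the pair $(\SB_\DD,\epsilon)$ of Lemma~\ref{l:coh}(c). By maximality, $g(\DD)\in\DD$. Define
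\[
J\sqsubseteq J'\iff g(\{J,J'\})=J.
\]
Any generating plan order must satisfy this equivalence, which proves uniqueness. The relation is total and antisymmetric, and by maximality $J\supseteq J'$ implies $J\sqsubseteq J'$.

Let $r$ be any pair and $J\in\OO_r$. Put $s=(\SB_{\{K_r,J\}},\epsilon)$. Then $K_r\in\OO_s$ and $K_s\in\{K_r,J\}\subseteq\OO_r$. So $K_s=K_r$ by (P6), that is,
\begin{equation}\label{eq:least}
K_r\sqsubseteq J\quad\text{for all }J\in\OO_r.
\end{equation}
For transitivity, let $J\sqsubseteq J'\sqsubseteq J''$ be distinct. By \eqref{eq:least} and antisymmetry, $g(\{J,J',J''\})$ is neither $J'$ nor $J''$. So it is $J$, and $J\sqsubseteq J''$. Thus $\sqsubseteq$ is a linear order. Every nonempty closed $\DD$ has the least element $g(\DD)$, so $\sqsubseteq$ is limit-closed by Lemma~\ref{l:limit}. By \eqref{eq:least} it generates $\gamma_I$.

\smallskip
(c) Take a priority order and its greedy set $K$. Each nonempty finite subset of $K$ lies in the option that admitted its $\lhd$-last element. So $K$ is an option by Lemma~\ref{l:coh}(a). It is maximal because subsets of options are options. So the order generates a selection function.

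For (P7), let $j$ be the $\lhd$-first intention on which $K_r$ and $K_s$ differ, say $j\in K_r\setminus K_s$. The set $\{k\in K_s:k\lhd j\}\cup\{j\}$ is not in $\OO_s$. Hence neither is its superset $(K_r\cap K_s)\cup\{j\}$. For (P8), it suffices to show that $j\lhd k$ whenever $r$ favours $j$ over $k$. If instead $k\lhd j$, then $\{l\in K_r:l\lhd k\}\cup\{k\}$ is a subset of the option $(K_r\setminus\{j\})\cup\{k\}$, so $k$ would have been kept.

Conversely, assume (P7) and (P8). Then (P6) holds. Let $\sqsubseteq$ be the plan order from (b), and put $j\lhd k$ iff $\{j\}\sqsubset\{k\}$. This is a strict linear order, and it is the only possible generating priority order. We claim:
\begin{equation}\label{eq:claim}
\text{if }J\sqsubset J'\text{, then some }j\in J\setminus J'\text{ satisfies }j\lhd k\text{ for all }k\in J'\setminus J.
\end{equation}
Let $S=J\cap J'$, and consider
\[
\DD=\{J',S\}\cup\{S\cup\{j\}:j\in J\setminus J'\}.
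\]
This family is closed, since $S$ is its only possible accumulation point. For every $j\in J\cup J'$, the set $S\cup\{j\}$ is an option for both $(\SB_{\{J,J'\}},\epsilon)$ and $(\SB_\DD,\epsilon)$. The first pair keeps $J$, so by (P7) the second cannot keep $J'$. As $J'\sqsubseteq S$, it follows that $S\cup\{j\}\sqsubset J'$ for some $j\in J\setminus J'$.

Let $k\in J'\setminus J$. Then $S\cup\{j\}\sqsubset J'\sqsubseteq S\cup\{k\}$. So the pair associated with the family $\{S\cup\{j\},S\cup\{k\}\}$ favours $j$ over $k$. If $k\lhd j$, the pair associated with $\{\{j\},\{k\}\}$ would favour $k$ over $j$, contradicting (P8). This proves \eqref{eq:claim}.

Suppose there were a sequence $j_0\rhd j_1\rhd j_2\rhd\cdots$. Neither of the sets $\{j_0,j_2,\dots\}$ and $\{j_1,j_3,\dots\}$ has an element that precedes all elements of the other. This contradicts \eqref{eq:claim}, so $\lhd$ is a well-order. By \eqref{eq:claim}, if $J\sqsubset J'$, then the first intention on which they differ lies in $J$.

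Finally, let $K$ be the greedy set for a pair $r$. If $K\ne K_r$, then $K_r\sqsubset K$ by \eqref{eq:least}, so their first difference $j$ lies in $K_r\setminus K$. But then $\{k\in K:k\lhd j\}\cup\{j\}\subseteq K_r$ is an option, so $j\in K$. This contradiction shows that $\lhd$ generates $\gamma_I$.
\end{proof}

\subsection{Redundancy of (R7)}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $\NN$ be saturated, and let $f$ satisfy (F1) and (F2). By Lemma~\ref{l:exposed}(c), $f$ is minimization over a total pre-order $\le$. Suppose that (F3) fails for a chain $(C_n)$. Then some $x\in C_0\setminus f(C_0)$ is the limit of trees $y_k\in f(C_{n_k})$. We may assume $n_0\le n_1\le\cdots$, so that $y_0\ge y_1\ge\cdots$.

Let $C$ be the intersection of $C_0$ with a clopen neighbourhood of $x$ that misses $f(C_0)$. Every tree in $C$ is strictly above the trees in $f(C_0)$, and hence strictly above every $y_k$. In particular $y_k\notin C$. Let $D_k$ be the intersection of $C_{n_k}$ with a clopen neighbourhood of $y_k$ that misses $C$ and has diameter at most $2^{-k}$. Then $y_k$ is minimal in $D_k$, and the sets $D_k$ converge to $x$.

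Take $D$ as in the definition of saturation. Since $D$ contains some $y_k$, the set $f(D)$ misses $C$. Choose $z\in f(D)$. Then $z\in D_m$ for some $m$, so $y_k\le y_m\le z$ for all $k\ge m$. Hence $y_k\in f(D)$ for infinitely many $k$. As $f(D)$ is closed, it contains $x\in C$, a contradiction.

Conversely, let $C$, $(D_k)$ and $(y_k)$ witness that $\NN$ is not saturated, with limit $x\in C$. Each $D_k$ is closed and omits $x$, so it meets only finitely many of the others. A subsequence is still a witness, so we may assume that the $D_k$ are pairwise disjoint. Order $\TT$ in three blocks:
\begin{enumerate}
\item lowest, the trees outside $C\cup\bigcup_kD_k$, ordered by $\le_{\mathrm w}$;
\item next, $\cdots<y_2<y_1<y_0$;
\item highest, all remaining trees, tied.
\end{enumerate}
Let $f$ be minimization over this pre-order. If $D\in\CC$ meets the first block, then $f(D)$ is a singleton. Otherwise $D$ contains only finitely many $y_k$, so $f(D)$ is a singleton or $D$ itself. Thus (F1) and (F2) hold. For $C_n=C\cup D_0\cup\dots\cup D_n$ we have $f(C_n)=\{y_n\}$. Since $y_n\to x$ and $x\in C_0\setminus\{y_0\}$, (F3) fails.

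Use $f$ to revise the database $\Thy(f(\TT))$. For any other $\SB$, use the pre-order with $\Mod(\SB)$ at the bottom and all other trees tied above it. The resulting function satisfies (R1)--(R6) but not (R7).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:red}]
(a) For $\NN_{\mathrm{fin}}$, saturation holds vacuously, since every $C\in\CC$ is open. For $\NN_{\mathrm{all}}$, take the closed set $D=C\cup\{y_0,y_1,\dots\}$.

(b) Some $C\in\CC$ is not open, so some $x\in C$ is a limit of trees $y_k\notin C$. Choose clopen sets $D_k\ni y_k$ that miss $C$ and have diameter at most $2^{-k}$. Pass to a subsequence in which they are pairwise disjoint. List as $E_0,E_1,\dots$, with repetitions if necessary, the members of $\CC$ that contain infinitely many $y_k$. Choose $k_0<l_0<k_1<l_1<\cdots$ with $y_{k_n}\in E_n$. Then no $E_n$ is included in $C\cup\bigcup_mD_{l_m}$. So the subsequence indexed by $(l_m)$ witnesses that $\NN$ is not saturated. By Theorem~\ref{thm:red}, some function satisfies (R1)--(R6) but not (R7). By Theorem~\ref{thm:main}, no faithful assignment represents it.

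(c) An extension satisfies (R7) because $\NN_{\mathrm{all}}$ is saturated, and hence so does its restriction. Conversely, if (R7) holds, the pre-orders from Theorem~\ref{thm:main} define an extension to $\NN_{\mathrm{all}}$.
\end{proof}

\section{Iterated Revision Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Appendix~\ref{a:rep} applies to each state separately. It takes care of (R1)--(R7), (P1)--(P5), Conditions 1--3 and the claim about saturation. It remains to match (C1)--(C4) with Conditions 4--7.

Fix $\Psi$ and $\Phi$. Let $G=\Mod(\Phi)$, and let $f$ and $f'$ be the functions on $\CC$ associated with $\Psi$ and $\Psi\circ\Phi$. Call $C\in\CC$ \emph{pure} if $C\subseteq G$ or $C\cap G=\emptyset$. Postulates (C1) and (C2) say that $f$ and $f'$ agree on pure sets. Postulate (C3) says that $f(C)\subseteq G$ implies $f'(C)\subseteq G$. Postulate (C4) says that if $f(C)$ meets $G$, then so does $f'(C)$.

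($\Leftarrow$) Conditions 4 and 5 give (C1) and (C2). Suppose $f(C)\subseteq G$, and take $x\in f(C)$. Every $y\in C\setminus G$ has $x<_\Psi y$, so $y\notin f'(C)$ by Condition 6. This gives (C3). Suppose $x\in f(C)\cap G$, and take $y\in f'(C)$. Either $y\in G$, or Condition 7 gives $x\le_{\Psi\circ\Phi}y$ and so $x\in f'(C)$. This gives (C4).

($\Rightarrow$) Assign to each state the pre-order constructed in Appendix~\ref{a:rep}, always with the same well-order $\le_{\mathrm w}$.

Every $C\in\CC_x$ includes a pure member of $\CC_x$. If $x\in G$, take $C\cap G$. Otherwise, intersect $C$ with a clopen neighbourhood of $x$ that misses $G$. By Lemma~\ref{l:inputs}(b), the quantifiers in the definition of $\le^\circ$ and in \eqref{eq:strict} may therefore be restricted to pure sets, for both $f$ and $f'$. By (F2), an exposed tree is selected from some pure set. Hence $f$ and $f'$ have the same exposed trees.

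Let $x$ and $y$ be both inside or both outside $G$. Pure sets $C\ni x$ and $D\ni y$ have a pure union, so $f$ and $f'$ compare them in the same way. Thus $\le^\circ$ compares $x$ and $y$ in the same way before and after revision. Ties are also broken in the same way. This gives Conditions 4 and 5.

Now let $x\in G$ and $y\notin G$, and let $C\ni x$ and $D\ni y$ be pure. Then $C\preceq D$ iff $f(C\cup D)$ meets $G$, and $C\prec D$ iff $f(C\cup D)\subseteq G$. By (C4) and (C3), both relations persist from $f$ to $f'$. Hence so do $x\le^\circ y$ and $x<^\circ y$. If $x$ and $y$ share a level for $f$, then for $f'$ either $x$ is in a strictly lower level than $y$, or they again share a level and the tie is treated as before. This gives Conditions 6 and 7.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We first check that the revised pre-order $\le'$ is limit-closed. Let $G=\Mod(\Phi)$, let $x_0\ge'x_1\ge'\cdots$, and let $x_n\to x$. If some $x_m$ lies in $G$, then all later terms do, and they are non-increasing for $\le$. So $x\in G$ and $x\le x_m$, whence $x\le'x_m\le'x_0$. Otherwise all terms lie outside $G$ and are non-increasing for $\le$. Then $x\le x_0$, and so $x\le'x_0$ whether or not $x\in G$.

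Now assign each state to itself. Conditions 1--7 hold by construction and by Lemma~\ref{l:limit}, and $\min(\TT,\le')=\min(G,\le)$. The temporal order is a well-order of each $I$. The claim follows from Theorem~\ref{thm:iter} and Theorem~\ref{thm:main}(c), since (P7) implies (P6).
\end{proof}

\end{document}
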